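\documentclass[11pt,a4paper]{article}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,xspace,hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{obs}[defi]{Observation}
\theoremstyle{remark}
\newtheorem{rem}[defi]{Remark}

\newcommand{\VPB}{\ensuremath{\mathrm{veriPB}}\xspace}
\newcommand{\VPBm}{\ensuremath{\mathrm{veriPB}^-}\xspace}
\newcommand{\rs}[1]{{\upharpoonright}_{#1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\lock}{\mathsf{Lock}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}

\title{Lower bounds for veriPB without new variables}
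\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The proof system \VPB extends cutting planes with two rules for reasoning without loss of generality, redundance and dominance [Bogaerts~\textit{et al.}'23]. With new variables it simulates extended resolution, and even $G_1$ [Ko\l{}odziejczyk--Thapen'24]. Without new variables, the published size lower bounds concern much weaker clausal systems [Buss--Thapen'21, Yolcu'24].

We prove an exponential lower bound for \VPB refutations that introduce no new variables and keep the input constraints. Coefficients, witnesses, orders and the nesting of subproofs are unrestricted, and derived constraints may be deleted at will. The hard formulas are explicit, have constant width and have short Frege refutations. They become easy if either of the two restrictions is lifted.

The proof develops an argument of [Bonacina~\textit{et al.}'25]: a redundancy step can discard a solution only if its witness reaches another one. We show how to \emph{lock} any formula so that no substitution is able to do this.

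The same construction gives exponential lower bounds for certifying MaxSAT costs in this fragment of \VPB, and for bounded-depth Frege with redundance and dominance under the same two restrictions.
\end{abstract}

\section{Introduction}

This paper proves size lower bounds for cutting planes extended with rules that reason ``without loss of generality''. Such a rule adds a constraint that need not follow from the formula. The step is justified by a \emph{witness}, a substitution that turns any solution violating the constraint into another solution. Rules of this kind were first studied for clauses, where they form a hierarchy from blocked clauses~\cite{Kul99}, through RAT, SPR and PR~\cite{HKB20}, to substitution redundancy (SR)~\cite{BT21}.

The system \VPB~\cite{GN21,BGMN23}, used to certify SAT, MaxSAT and pseudo-Boolean solvers, goes further in three ways. Its lines are linear inequalities. The conditions on a witness are established by arbitrary cutting planes derivations instead of unit propagation. Finally, besides the \emph{redundance} rule, which generalizes SR, it has a \emph{dominance} rule, whose witness only has to improve the solution in some order. One dominance step may therefore stand for exponentially many repairs. Ko\l{}odziejczyk and Thapen~\cite{KT24} showed that \VPB simulates $G_1$, a system that is plausibly stronger than extended resolution.

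As in the clausal case, the way to isolate the power of the rules from the power of extension is to forbid new variables. What remains is strong. Already SPR, with no new variables and no deletion, has short proofs of the pigeonhole, Tseitin and clique-coloring principles, and can undo xorification and lifting with an index gadget~\cite{BT21}. These include standard sources of hardness for cutting planes. This led Buss and Thapen to ask whether such a system could simulate Frege. We consider the question for \VPB: without new variables, does it have hard formulas, and does it simulate Frege?

We answer both questions for the system \VPBm, in which proofs use no new variables and keep the input constraints (Definition~\ref{def:minus}). There are explicit $39$-CNF formulas of size $N$ that require \VPBm refutations of size $2^{N^{\Omega(1)}}$ (Theorem~\ref{thm:main}) and have polynomial size Frege refutations (Proposition~\ref{prop:upper}). This comes from a general reduction. For every formula $G$ we define a formula $\lock_p(G)$, whose \VPBm refutations yield dag-like communication protocols for $G$ (Theorem~\ref{thm:reduction}). Lower bounds for monotone real circuits thus transfer to \VPBm. We also obtain lower bounds for MaxSAT (Corollary~\ref{cor:maxsat}) and for bounded-depth Frege with both rules, and we show that, under the same restrictions, adding the rules to Frege gives a polynomially bounded system only if Frege is already polynomially bounded (Corollary~\ref{cor:frege}).

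Our starting point is an argument of Bonacina, Bonet, Buss and Lauria~\cite[Theorem~5.1]{BBBL25}, who study clausal redundancy rules for MaxSAT as a more tractable alternative to \VPB. They look at the first step that removes an optimal assignment $\alpha$, and observe that its witness $\sigma$ must carry $\alpha$ to a different optimal assignment $\alpha\circ\sigma$. If the optimal assignments are far apart, a witness that flips few variables cannot do so. This gives incompleteness results and width lower bounds. It does not give size lower bounds, since one substitution can flip every variable. We replace Hamming distance by another limitation: a substitution can only copy, negate and overwrite bits. The formula $\lock_p(G)$ stores many small functions of its variables, and a witness that changes anything has to supply new values for them. We choose the functions so that these values are stored nowhere. After a random restriction, a short protocol then finds that the witness either changes nothing or falsifies a known clause, and the inference becomes an ordinary proof by contradiction.

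The closest published size lower bounds that we know of are those of Buss and Thapen for RAT~\cite{BT21} and of Yolcu for set-blocked clauses~\cite{Yol24}, both without new variables or deletion. These are subsystems of SPR, and hence of \VPBm. The proof in~\cite{BT21} also replaces redundancy steps by implicational derivations. Modifying a formula to defeat a rule is an idea used by Urquhart for the symmetry rule~\cite{Urq99}, and in a different way by Yolcu and Heule~\cite{YH23}. Several of our tools are borrowed. The random restriction is the usual one for xorified formulas (see~\cite{Ben09}), and we analyze it in the manner of Segerlind, Buss and Impagliazzo~\cite{SBI04}. One step is a self-correction argument as in~\cite{BLR93}. To remove nested subproofs we use the binary search and balancing ideas of Gl\"aser and Pfetsch~\cite{GP24}, who proved lower bounds for branch-and-bound with unbounded coefficients (see also~\cite{FGI21}).

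The restriction on deletion matters. Deleting input constraints frees variables, which can then serve as extension variables. Deletion is also known to collapse the clausal hierarchy~\cite{BT21,DSR26}. Our formulas become easy if \VPB may delete input constraints by means of a witness, and we prove no lower bound for that version of the system.

\paragraph*{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and states the results that we cite. Section~\ref{sec:move} introduces one rule that covers both redundance and dominance. Section~\ref{sec:lock} defines the lock and proves its main property. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:upper} gives short proofs of the same formulas in stronger systems. Section~\ref{sec:frege} treats Frege systems, and Section~\ref{sec:concl} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

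Logarithms are in base $2$. For a CNF formula $F$ we write $\Var(F)$ for its set of variables and $|F|$ for its number of clauses.

\paragraph*{Constraints and substitutions}
A \emph{constraint} $C$ is an inequality $\ell\ge d$ with integer coefficients over Boolean variables. Its negation $\neg C$ is $\ell\le d-1$, and $\bot$ is $0\ge1$. Clauses are read as constraints in the usual way. A \emph{substitution} $\sigma$ maps each variable to $0$, $1$ or a literal, and $C\rs\sigma$ is the result of applying it to $C$. For a total assignment $\alpha$, the assignment $\alpha\circ\sigma$ gives each variable $\xi$ the value $\alpha(\sigma(\xi))$. Thus $\alpha$ satisfies $C\rs\sigma$ if and only if $\alpha\circ\sigma$ satisfies $C$. We call $\alpha$ a \emph{fixed point} of $\sigma$ if $\alpha\circ\sigma=\alpha$. For a partial assignment $\beta$, we let $|\beta|$ be the number of variables it sets.

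\paragraph*{Derivations}
A \emph{derivation} from a set of constraints $\Gamma$ is a sequence of constraints, called lines. A constraint is \emph{available} if it is in $\Gamma$ or is an earlier line. Each line $C$ either
\begin{enumerate}[label=(\roman*)]
\item is implied, over Boolean assignments, by at most two available constraints, or
\item comes with a \emph{subproof}, that is, a derivation of $\bot$ from $\neg C$ and the available constraints. The lines of a subproof are not available outside it.
\end{enumerate}
We write $\Gamma\vdash\Delta$ for a derivation at whose end all of $\Delta$ is available. The \emph{length} counts the lines at all levels of nesting. Rule (i) covers the Boolean axioms, addition, multiplication, division and saturation. With rule (ii), reverse unit propagation takes polynomially many lines. Applying a substitution to a derivation gives a derivation.

\paragraph*{The system veriPB}
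We follow the presentation in~\cite{KT24}, but allow derivations in the generous sense above. A configuration consists of a set $\cC$ of \emph{core} constraints, a set $\cD$ of \emph{derived} constraints, a tuple $\vec\xi$ of variables, and a set of constraints $\cO(\cdot,\cdot)$ that defines a preorder on the values of $\vec\xi$. A refutation of $F$ starts with $\cC=F$ and $\cD=\emptyset$, and ends when $\bot$ is obtained. A constraint $C$ can be added to $\cD$ in three ways.
\begin{description}
\item[Implication.] There is a derivation $\cC\cup\cD\vdash C$.
\item[Redundance.] There are a substitution $\sigma$ and a derivation
\[
\cC\cup\cD\cup\{\neg C\}\vdash(\cC\cup\cD\cup\{C\})\rs\sigma\cup\cO(\vec\xi\rs\sigma,\vec\xi\,).
\]
\item[Dominance.] There are a substitution $\sigma$ and derivations
\[
\cC\cup\cD\cup\{\neg C\}\vdash\cC\rs\sigma\cup\cO(\vec\xi\rs\sigma,\vec\xi\,)
\quad\text{and}\quad
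\cC\cup\cD\cup\{\neg C\}\cup\cO(\vec\xi,\vec\xi\rs\sigma)\vdash\bot .
\]
\end{description}
Moreover, derived constraints can be deleted or copied to the core, and the order can be changed when $\cD$ is empty. A core constraint can be deleted if it follows from the rest of the core by redundance. The \emph{size} of a refutation includes all its derivations, witnesses and orders.

\begin{defi}[\VPBm]\label{def:minus}
A \VPBm refutation of $F$ is a \VPB refutation with two properties.
\begin{enumerate}
\item It has \emph{no new variables}: all applications of the three rules above mention only variables in $\Var(F)$.
\item It \emph{keeps the input}: either no clause of $F$ is ever deleted from the core, or every constraint deleted from the core comes with a derivation from the remaining core.
\end{enumerate}
Under the first alternative in item 2, we allow all other constraints to be deleted without any check.
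\end{defi}

\paragraph*{Triangles}
Let $X$ and $Y$ be finite sets. A \emph{triangle} is a set of the form
\[
\{(a,b)\in X\times Y:\varphi(a)<\psi(b)\},
\]
where $\varphi$ and $\psi$ are real functions. Rectangles $X'\times Y'$ are triangles. So are the complement of a triangle and the intersection of a triangle with a rectangle.

We think of a triangle as the set of inputs that violate a line, and define \emph{triangle derivations} from a set $\cA$ of triangles accordingly. A \emph{refutation} is a derivation at whose end $X\times Y$ is available. Each line $T$ either (i) is contained in the union of at most two available triangles, or (ii) comes with a refutation from the complement of $T$ and the available triangles. A derivation is \emph{flat} if it does not use (ii). Flat refutations are the triangle-dags of~\cite{GGKS20}.

Hrube\v s and Pudl\'ak~\cite{HP18} showed that a triangle-dag for a monotone Karchmer--Wigderson game yields a monotone real circuit of essentially the same size. Together with Pudl\'ak's lower bound for such circuits~\cite{Pud97}, this gives the following.

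\begin{thm}[\cite{Pud97,HP18}]\label{thm:pudlak}
Let $k=\lfloor\frac18(m/\log m)^{2/3}\rfloor$. Let $X$ be the set of graphs on $\{1,\dots,m\}$ that contain a $k$-clique, and let $Y$ be the set of $(k-1)$-colorable graphs on the same vertices. For each pair of vertices $e$, let $R_e=\{(a,b):e\in a,\ e\notin b\}$. Every flat refutation from the rectangles $R_e$ has length $2^{\Omega((m/\log m)^{1/3})}$.
\end{thm}

\paragraph*{Sums of distinct residues}
We identify $\Zp$ with $\{0,\dots,p-1\}$, ordered as usual. We need the theorem of Dias da Silva and Hamidoune, conjectured by Erd\H os and Heilbronn.

\begin{thm}[\cite{DH94}]\label{thm:EH}
If $p$ is prime and $U\subseteq\Zp$, then the set $\{u+v:u,v\in U,\ u\ne v\}$ has at least $\min\{p,\,2|U|-3\}$ elements.
\end{thm}

\section{One rule for redundance and dominance}\label{sec:move}

The argument of~\cite{BBBL25} rests on the fact that a witness sends a discarded solution to a solution, and to a different one. We turn this fact into a rule.

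\begin{defi}[move rule]\label{def:move}
Let $F$ be a CNF formula and $\Gamma\supseteq F$. A constraint $C$ follows from $\Gamma$ by the \emph{move rule}, with witness $\sigma$, if there are a set $\Theta$ of constraints satisfied by every fixed point of $\sigma$, and derivations
\begin{enumerate}
\item $\Gamma\cup\{\neg C\}\vdash F\rs\sigma$ \hfill\emph{(solution)}
\item $\Gamma\cup\{\neg C\}\cup\Theta\vdash\bot$ \hfill\emph{(displacement)}.
\end{enumerate}
A \emph{move refutation} of $F$ starts from $\Gamma=F$ and adds constraints by this rule until it obtains $\bot$, mentioning only variables in $\Var(F)$. Its length counts the added constraints, the members of the sets $\Theta$, and the lines of all derivations.
\end{defi}

\begin{rem}
The move rule is not sound. From $\{x\lor y,\ \bar x\lor\bar y\}$ it derives anything, using the witness that negates both variables. This does no harm in a lower bound, and it frees us from tracking orders and deletions.
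\end{rem}

\begin{prop}\label{prop:sim}
If $F$ has a \VPBm refutation of size $S$, then it has a move refutation of length polynomial in $S$ and the size of $F$.
\end{prop}

\begin{proof}
Let $\Gamma$ consist of all constraints that have been in $\cC\cup\cD$ so far. Only the steps that add a new constraint $C$ need to be simulated. An implication step is a move with the identity witness and $\Theta=\emptyset$.

A redundance or dominance step includes a derivation $\Gamma\cup\{\neg C\}\vdash\cC\rs\sigma$. If $F\subseteq\cC$, this is the solution condition. Otherwise all deletions from the core came with derivations. Concatenating these in reverse chronological order gives $\cC\vdash F$, and applying $\sigma$ gives $\cC\rs\sigma\vdash F\rs\sigma$.

It remains to check the displacement condition. For dominance take $\Theta=\cO(\vec\xi,\vec\xi\rs\sigma)$, which holds at every fixed point because the order is reflexive. The required derivation is part of the rule. For redundance write $C$ as $\ell\ge d$ and take $\Theta=\{\ell\ge\ell\rs\sigma\}$. The rule provides a derivation of $C\rs\sigma$. Adding $\Theta$ to it gives $C$, which contradicts $\neg C$.
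\end{proof}

\section{Locking a formula}\label{sec:lock}

Let $G$ be an unsatisfiable CNF formula on $x_1,\dots,x_n$, with $n\ge2$, where each variable belongs to one of two \emph{sides}, $0$ and $1$. Let $p\ge13n$ be a prime. For each side $s$ we take variables $y^s_i$ with $i\in\Zp$, and we drop the superscript when the side is clear. Boolean functions are written as multilinear polynomials over $\mathbb F_2$, while indices are added in $\Zp$.

\begin{defi}[lock]\label{def:lock}
The \emph{gadgets} of side $s$ are the polynomials
\begin{align*}
L_{ijl}&=y_i+y_j+y_l &&\text{for distinct } i,j,l,\\
P_{ij}&=y_iy_j+y_i+y_{i+j} &&\text{for } 0<i<j<p,\\
M_{ijl}&=y_iy_j+y_iy_l+y_jy_l+s\,(y_i+y_j+y_l) &&\text{for distinct } i,j,l \text{ with } i+j+l=1 .
\end{align*}
Give each variable of $G$ its own \emph{block} of $13$ variables $y$ of the same side, with the blocks pairwise disjoint. Let $G^\oplus$ be obtained by replacing each variable by the parity of its block, and writing each resulting clause as a CNF. The formula $\lock_p(G)$ consists of $G^\oplus$ together with, for each gadget $f$ of either side, the eight clauses that express $z_f=f(y)$, where $z_f$ is an additional variable.

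If all variables of $G$ are on side $0$ and we omit side $1$ altogether, we obtain the \emph{one-sided lock} of $G$.
\end{defi}

Each family of gadgets has its own purpose. The gadgets $L$ force a witness to act on the variables $y$ essentially by renaming them. The gadgets $P$ force the renaming to be linear on $\Zp$. The gadgets $M$ force it to be the identity.

Let $F=\lock_p(G)$. Every assignment $y$ extends uniquely to an assignment $\hat y$ that satisfies the clauses defining the variables $z_f$. Let $\rho$ be the random restriction that leaves one uniformly chosen variable unset in each block and gives uniform values to all other variables $y$, all choices being independent. For each $x\in\{0,1\}^n$ there is a unique $y\supseteq\rho$ whose block parities are $x$, and we write $\alpha_x=\hat y$ for this $y$. The value that $\alpha_x$ gives to any variable depends on at most three bits of $x$, all on the same side.

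\begin{thm}\label{thm:lock}
Let $\sigma$ be a substitution on $\Var(F)$ and let $\tau\ge1$. With probability at least $1-2^{-\tau}$ over $\rho$, there is a decision tree on $x$ of depth $O(\tau)$ such that, at each leaf, one of the following holds on the set of inputs $x$ that reach it:
\begin{enumerate}[label=(\alph*)]
\item one and the same clause of $F$ is falsified by all the assignments $\alpha_x\circ\sigma$;
\item $\alpha_x\circ\sigma=\alpha_x$;
\item $\alpha_x\circ\sigma$ depends only on the bits of $x$ on one side.
\end{enumerate}
The implied constant is absolute. For the one-sided lock the same holds with only (a) and (b).
\end{thm}

The proof needs two lemmas on the functions that a substitution can produce. Let $\beta$ be a partial assignment to the variables $y$. A polynomial is \emph{visible under $\beta$} if it is a constant or has the form $h\rs\beta+\varepsilon$, where $h$ is a variable $y$ or a gadget, of either side, and $\varepsilon\in\mathbb F_2$. These are the functions of $y$ computed by constants and literals of $F$ once $\beta$ is fixed. Each of them depends on at most three variables. The next observation follows by inspecting the gadgets.

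\begin{obs}\label{obs:shapes}
Let $h$ be visible under $\beta$. Up to an additive constant, the following hold.
\begin{enumerate}
\item If $h$ has three quadratic monomials, then $h$ is a gadget $M$ of one of the sides.
\item If the only quadratic monomial of $h$ is $y^s_uy^s_v$, with $u<v$, then either $h=P_{uv}\rs\beta$ for the gadget $P_{uv}$ of side $s$, or $\beta$ sets $y^s_{1-u-v}$ to some value $b$ and
\[
h=y^s_uy^s_v+(b+s)(y^s_u+y^s_v).
\]
\end{enumerate}
\end{obs}

A tuple $g=(g_i)_{i\in\Zp}$ of polynomials is an \emph{image of side $s$ under $\beta$} if every $g_i$ is visible under $\beta$, and so is $f(g)$ for every gadget $f$ of side $s$. Here $f(g)$ is obtained by replacing each $y^s_i$ by $g_i$. If $\beta'\supseteq\beta$, then $g\rs{\beta'}$ is an image of side $s$ under $\beta'$.

\begin{lem}\label{lem:literals}
If $g$ is an image of side $s$ under $\beta$, then there is a set $K$ of at most six variables such that each $g_i$ depends on at most one variable outside $K$.
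\end{lem}

\begin{proof}
Suppose not. Then we can choose in turn $g_i$, $g_j$, $g_l$, and for each of them a pair of its variables on which the previously chosen polynomials do not depend. Among these six variables, $g_i$ depends only on its own pair. Each of $g_j$ and $g_l$ depends on at most one variable outside its own pair. Hence at least four of the six variables occur in exactly one of the three polynomials, and $g_i+g_j+g_l$ depends on all four. But this sum is $L_{ijl}(g)$, which is visible.
\end{proof}

\begin{lem}[rigidity]\label{lem:rigid}
Let $g$ be an image of side $s$ under $\beta$ in which every $g_i$ is a constant or a literal. Then either the $g_i$ involve at most $40(|\beta|+1)$ variables in total, or $g_i=y^s_i\rs\beta$ for all $i\in\Zp$.
\end{lem}

\begin{proof}
Assume that the first alternative fails. Then for some side $s'$ the $g_i$ involve more than $20(|\beta|+1)$ variables of side $s'$. In this proof $y_u$ stands for $y^{s'}_u$.

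Let $B\subseteq\Zp$ be the set of indices of the variables set by $\beta$, on either side. Let $Z$ consist of $B$, of all $1-b$ with $b\in B$, of $0$, and of the index of the variable in $g_0$ if there is one. Put $r=|Z|$, so that $1\le r\le2(|\beta|+1)$. Call $i$ \emph{free} if $g_i=y_u+\varepsilon_i$ for some $u\notin Z$ and $\varepsilon_i\in\mathbb F_2$, and in that case write $\pi(i)=u$. The index $0$ is not free. Let $U$ be the range of $\pi$. Our assumption gives
\[
p>10r\qquad\text{and}\qquad |U|>9r .
\]
Whenever we choose an element of $\Zp$ below, at most $4r+4$ values are excluded, so the choice is possible.

\smallskip\noindent\textbf{Step 1.} \emph{Let $i<j$ be free, with $u=\pi(i)$ and $v=\pi(j)$ distinct and $u+v\notin Z$. Then $i+j$ is free and $\pi(i+j)=u+v$. If also $u<v$, then $\varepsilon_i=\varepsilon_j=0$.}

The only quadratic monomial of the visible polynomial
\[
P_{ij}(g)=(y_u+\varepsilon_i)(y_v+\varepsilon_j+1)+g_{i+j}
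\]
is $y_uy_v$. Since $u+v\notin Z$, neither $y_{u+v}$ nor $y_{1-u-v}$ is set by $\beta$. By Observation~\ref{obs:shapes}, $P_{ij}(g)$ equals $y_uy_v+y_{\min(u,v)}+y_{u+v}$ up to a constant. As $u,v\neq0$, the variable $y_{u+v}$ differs from $y_u$ and $y_v$, so it is the variable of $g_{i+j}$. The coefficients of $y_u$ and $y_v$ are then $\varepsilon_j+1$ and $\varepsilon_i$. If $u<v$, they must be $1$ and $0$.

\smallskip\noindent\textbf{Step 2.} \emph{The map $\pi$ is a bijection from the free indices onto $\Zp\setminus Z$.}

By Step 1, every sum of two distinct elements of $U$ lies in $U\cup Z$. Since $2|U|-3>|U|+r$, Theorem~\ref{thm:EH} implies that these sums cover $\Zp$. Hence $U=\Zp\setminus Z$.

Suppose that some $u$ has two preimages $i\ne i'$. There are at least $p-2r-1$ elements $v\in U\setminus\{u\}$ with $u+v\in U$. If $\pi(j)=v$ for such a $v$, then $u+v$ has the two preimages $i+j$ and $i'+j$. Thus $p\ge2(p-2r-1)$, which contradicts $p>10r$.

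\smallskip\noindent\textbf{Step 3.} \emph{The inverse $\lambda$ of $\pi$ has the form $\lambda(u)=cu$ for some nonzero $c\in\Zp$.}

By Steps 1 and 2,
\begin{equation}\label{eq:add}
\lambda(u+v)=\lambda(u)+\lambda(v)\qquad\text{whenever } u\ne v \text{ and } u,\,v,\,u+v\in U .
\end{equation}
For $d\in\Zp$ choose $u$ with $u,u+d\in U$, and put $\delta(d)=\lambda(u+d)-\lambda(u)$. This does not depend on the choice. Indeed, given another choice $u'$, pick $w$ such that
\[
w,\ w+d,\ w-u,\ w-u'\in U,\qquad w-u\notin\{u,u+d\},\qquad w-u'\notin\{u',u'+d\}.
\]
By~\eqref{eq:add}, both choices give the value $\lambda(w+d)-\lambda(w)$.

Choosing $u$ with $u,\,u+d,\,u+d+d'\in U$ shows that $\delta(d+d')=\delta(d)+\delta(d')$. So $\delta(d)=cd$, where $c=\delta(1)$. For $v\in U$, choose $u\ne v$ with $u,u+v\in U$. Then~\eqref{eq:add} gives $\lambda(v)=\delta(v)=cv$. Finally, $c\ne0$ because $\lambda$ is injective.

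\smallskip\noindent\textbf{Step 4.} \emph{We have $s'=s$, and $g_u=y_u$ for all $u\in U$.}

Choose distinct $u,v,w\in U$ with $c(u+v+w)=1$. Then $M_{cu,cv,cw}$ is a gadget of side $s$, and $M_{cu,cv,cw}(g)$ has the quadratic monomials $y_uy_v$, $y_uy_w$ and $y_vy_w$. By Observation~\ref{obs:shapes} it is, up to a constant, the gadget $M_{uvw}$ of side $s'$. In particular $u+v+w=1$, so $c=1$. Thus the free indices are exactly the elements of $U$, and $\pi$ is the identity.

Every $i\in U$ has a partner $j\in U\setminus\{i\}$ with $i+j\in U$, so the last part of Step 1 gives $\varepsilon_i=0$. The linear part of $M_{uvw}(g)$ is therefore $s(y_u+y_v+y_w)$. In the gadget of side $s'$ it is $s'(y_u+y_v+y_w)$. Hence $s=s'$.

\smallskip\noindent\textbf{Step 5.} \emph{We have $g_i=y_i\rs\beta$ for all $i\in Z$.}

Choose distinct $j,l\in U$ with $i+j+l=1$, and consider the visible polynomial
\[
h=M_{ijl}(g)=y_jy_l+g_i\,(y_j+y_l)+s\,(g_i+y_j+y_l).
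\]
Since $i$ is not free, $g_i$ involves neither $y_j$ nor $y_l$.

If $g_i$ is a literal, then $h$ has three quadratic monomials, so it equals $M_{ijl}$ up to a constant. Hence $g_i=y_i+\varepsilon$, and the coefficient of $y_j$ shows that $\varepsilon=0$. The variable $y_i$ is not set by $\beta$, because $g_i$ is visible.

If $g_i$ is a constant $b$, then $y_j$ and $y_l$ have the same coefficient $b+s$ in $h$. In a restriction of the gadget $P$ with quadratic monomial $y_jy_l$, their coefficients are different. So by Observation~\ref{obs:shapes}, $\beta$ sets $y_i$, and it sets it to $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lock}]
For a variable $\xi$ of $F$, let $[\xi]$ be the function $y\mapsto\hat y(\sigma(\xi))$. It is visible under the empty assignment. For a gadget $f$ on the variables $y^s_i,y^s_j,y^s_l$, define the \emph{test}
\[
t_f=[z_f]+f\bigl([y^s_i],[y^s_j],[y^s_l]\bigr).
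\]
A test depends on at most $12$ variables, and $t_f(y)=0$ exactly when $\hat y\circ\sigma$ satisfies the clauses defining $z_f$. We build a decision tree on $y$. At the end we restrict it by $\rho$, which turns each remaining query into a query to a bit of $x$. In the construction, each variable $y$ that lies in no block is treated as a block by itself, which $\rho$ always sets.

\smallskip\noindent\textbf{Stage 1.} \emph{Decide the tests.}
Let $\kappa=13\cdot2^{12}$. At a node with partial assignment $\beta$, consider the restricted tests $t_f\rs\beta$. If all are identically $0$, the node is a \emph{clean} leaf. If one is identically $1$, it is a \emph{broken} leaf. Otherwise take a maximal family $\mathcal E$ of nonconstant restricted tests, no two of which depend on a common block. If $|\mathcal E|\ge\kappa(|\beta|+\tau)$, the node is a \emph{scattered} leaf. If not, query all variables of all blocks on which the members of $\mathcal E$ depend, and repeat.

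By maximality, each round removes a variable from every nonconstant test, so there are at most $12$ rounds. A round makes at most $12\cdot13\cdot|\mathcal E|$ queries, and hence multiplies $|\beta|+\tau$ by at most $1+156\kappa$. The depth is therefore $O(\tau)$. So far the tree does not depend on $\rho$.

Consider a scattered leaf $\beta$ and a member $t$ of its family $\mathcal E$. With probability at least $1-12/13$, the restriction $\rho$ sets all variables of $t$. Given this, it sets $t$ to $1$ with probability at least $2^{-12}$. These events are independent for different members of $\mathcal E$. So the probability that $\rho$ sets no member of $\mathcal E$ to $1$ is at most
\[
(1-1/\kappa)^{\kappa(|\beta|+\tau)}\le2^{-|\beta|-\tau}.
\]
The sum of $2^{-|\beta|}$ over all leaves is $1$. Hence, with probability at least $1-2^{-\tau}$, every broken or scattered leaf $\beta$ has a test $t_f$ that equals $1$ on all $y$ extending both $\beta$ and $\rho$. Assume this from now on. At such a leaf, query the at most $12$ variables of the four functions $[\cdot]$ that appear in $t_f$. This determines a clause defining $z_f$ that is falsified by $\hat y\circ\sigma$, so we are in case (a).

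\smallskip\noindent\textbf{Stage 2.} \emph{Continue at the clean leaves.}
Let $\beta$ be a clean leaf. For each side $s$ put $g^s_i=[y^s_i]\rs\beta$. All tests vanish, so $f(g^s)=[z_f]\rs\beta$ for each gadget $f$ of side $s$. Thus $g^s$ is an image of side $s$ under $\beta$. Query the sets $K$ that Lemma~\ref{lem:literals} gives for the two sides. After this, every $g^s_i$ is a constant or a literal, and Lemma~\ref{lem:rigid} applies. For each side where its first alternative holds, query the $O(\tau)$ variables involved.

At a resulting leaf, each side $s$ is either \emph{fixed}, meaning that $[y^s_i]=y^s_i$ on the leaf for all $i$, or \emph{erased}, meaning that all $[y^s_i]$ are constant on the leaf. Since the tests vanish, $\hat y\circ\sigma$ is determined by its values on the variables $y$. If all sides are fixed, we are in case (b). If all sides are erased, then $\hat y\circ\sigma$ is constant on the leaf. It falsifies some clause because $F$ is unsatisfiable, and we are in case (a). Otherwise one side is fixed and the other is erased, which is case (c). This last case cannot occur for the one-sided lock.
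\end{proof}

\section{Size lower bounds}\label{sec:lower}

\subsection{From refutations to triangles}

Let $X$ and $Y$ be the sets of assignments to the variables of $G$ on side $0$ and side $1$, so that $X\times Y=\{0,1\}^n$. For a clause $E\in G$, let $R_E$ be the rectangle of assignments that falsify $E$.

\begin{thm}\label{thm:reduction}
If $F=\lock_p(G)$ has a move refutation of length $S$, then there is a flat refutation from $\{R_E:E\in G\}$ of length $(S+|F|)^{O(\log n)}$.
\end{thm}

We first show how to remove subproofs. This is needed even for ordinary proofs by contradiction, because the intersection of two triangles need not be a triangle. The lemma recasts the method of~\cite{GP24} in the language of triangles.

\begin{lem}\label{lem:flat}
If there is a triangle refutation from $\cA$ of length $S$, then there is a flat one of length $(S+1)^{O(\log n)}$.
\end{lem}

\begin{proof}
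We first reduce the nesting depth to $\log(S+1)$ without changing the length. Let $T$ be the first line at the outermost level that has a subproof. Let $\Pi_1$ be this subproof and $\Pi_2$ the part of the refutation after $T$. Apart from the triangles available before $T$, the refutation $\Pi_1$ uses the complement of $T$, and the refutation $\Pi_2$ uses $T$. We may therefore exchange them, replacing $T$ by its complement. Make the shorter one the subproof, and treat both recursively. If the shorter one has length $S_1$, then $2(S_1+1)\le S+1$, so the bound on the depth follows by induction.

Now let $T$ be a line with a flat subproof of length $S_1$, and put $q=n+1$. We derive $T$ flatly in at most $3q(S_1+1)$ lines. Sort $X$ by the function that defines $T$. Let $\varphi(a)$ be the position of $a$, counted from $0$, and let $\psi(b)$ be the number of $a$ with $(a,b)\in T$. Then $T=\{\varphi<\psi\}$, and the values of $\varphi$ and $\psi$ are $q$-bit integers. Let $\varphi_k$ and $\psi_k$ be the numbers formed by their $k$ leading bits, and let $T_k=\{\varphi_k<\psi_k\}$. Then $T_0=\emptyset$, $T_q=T$, and $T_{k+1}=T_k\cup Q_k$. Here $Q_k\subseteq T$ is the set where $\varphi_k=\psi_k$, the next bit of $\varphi$ is $0$, and the next bit of $\psi$ is $1$.

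For any triangle $W$, the set
\[
W^{(k)}=T_k\cup(Q_k\cap W)
\]
is a triangle. Indeed, write $W=\{\varphi'<\psi'\}$ with values in the open interval $(0,1)$. Redefine $\varphi'(a)$ as $1$ when the next bit of $\varphi(a)$ is $1$, and $\psi'(b)$ as $0$ when the next bit of $\psi(b)$ is $0$. Then $W^{(k)}=\{2\varphi_k+\varphi'<2\psi_k+\psi'\}$.

Suppose that $T_k$ has been derived, and apply $W\mapsto W^{(k)}$ to the subproof and to the premises it uses. If $W\subseteq W_1\cup W_2$, then $W^{(k)}\subseteq W_1^{(k)}\cup W_2^{(k)}$. If $W$ is empty or is the complement of $T$, then $W^{(k)}=T_k$. If $W$ is available outside the subproof, then $W^{(k)}\subseteq T_k\cup W$. Finally, $(X\times Y)^{(k)}=T_{k+1}$. So we obtain $T_{k+1}$ in at most $3S_1+1$ lines. Starting from the line $T_0$, we reach $T$ in at most $3q(S_1+1)$ lines.

Doing this for all innermost subproofs lowers the nesting depth by one and multiplies the length by at most $3q$. The final length is at most $S\,(3q)^{\log(S+1)}$.
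\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $\tau=\lceil\log S\rceil+1$. The refutation uses at most $S$ witnesses, so some $\rho$ satisfies the conclusion of Theorem~\ref{thm:lock} for all of them. Fix this $\rho$. For a constraint $C$, let
\[
T_C=\{x\in X\times Y:\alpha_x\text{ violates }C\}.
\]
Each bit of $\alpha_x$ depends on one side only. A linear form in $\alpha_x$ is thus a function on $X$ plus a function on $Y$, and $T_C$ is a triangle. The map $C\mapsto T_C$ turns derivations into triangle derivations. For $D\in F$, the triangle $T_D$ is empty if $D$ defines a variable $z_f$, and is contained in $R_E$ if $D$ comes from the clause $E\in G$. So all these triangles can be derived at the start.

Consider a move that derives $C$, with witness $\sigma$ and set $\Theta$. Each node of the decision tree for $\sigma$ is a rectangle. At a leaf of type (c), the first clause of $F$ falsified by $\alpha_x\circ\sigma$ depends on one side of $x$ only, so the leaf splits into at most $|F|$ rectangles of type (a). We obtain a binary tree of $2^{O(\tau)}|F|$ rectangles. Its root is $X\times Y$, each inner node is the union of its children, and each leaf has type (a) or (b).

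We derive $T_C$ by rule (ii). The subproof begins with the translation of the solution condition, which makes $T_{D\rs\sigma}$ available for all $D\in F$. Next, for each $\theta\in\Theta$, we derive the triangle $T_\theta\cap R$ for every node $R$ of the tree, working from the leaves to the root.
\begin{itemize}
\item At a leaf of type (a), $R\subseteq T_{D\rs\sigma}$ for some $D\in F$.
\item At a leaf of type (b), every $\alpha_x$ is a fixed point of $\sigma$, so $T_\theta\cap R$ is empty.
\item At an inner node, $T_\theta\cap R$ is the union of two triangles already derived.
\end{itemize}
At the root we get $T_\theta$. The translation of the displacement condition now completes the subproof.

Since $T_\bot=X\times Y$, we have a triangle refutation of length polynomial in $S$ and $|F|$. Lemma~\ref{lem:flat} makes it flat.
\end{proof}

\subsection{The hard formulas}

Let $m$ and $k$ be as in Theorem~\ref{thm:pudlak}. We use the following form $G_m$ of the clique-coloring formula. Side $0$ has a variable $a_e$ for each pair of vertices $e$, and the usual variables and clauses that describe a $k$-clique in the graph $a$. Side $1$ has variables $a'_e$, and the usual variables and clauses that describe a $(k-1)$-coloring of the graph $a'$. Long clauses are split with auxiliary variables of the same side, so that $G_m$ is a $3$-CNF. The only clauses that mention both sides are $\overline{a_e}\lor a'_e$.

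Let $F_m=\lock_p(G_m)$, where $p$ is the least prime above $m^{c_0}$. The constant $c_0$ is large enough for $p\ge13n$ to hold, and for the proof of Proposition~\ref{prop:upper}. Then $F_m$ is an unsatisfiable $39$-CNF that can be constructed in time polynomial in $m$.

\begin{thm}\label{thm:main}
For all large $m$, every \VPBm refutation of $F_m$ has size at least $2^{m^{1/4}}$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:sim} and Theorem~\ref{thm:reduction}, a refutation of size $S$ gives a flat refutation from the rectangles $R_E$ of length $(S+m)^{O(\log m)}$. For each graph with a $k$-clique, choose an assignment to side $0$ that describes this graph and satisfies the clauses of that side. Do the same on side $1$ for each $(k-1)$-colorable graph. Restrict all triangles to the chosen assignments. Each $R_E$ becomes empty or becomes one of the rectangles $R_e$ of Theorem~\ref{thm:pudlak}. Hence
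\[
\log(S+m)=\Omega\bigl(m^{1/3}/\log^{4/3}m\bigr).\qedhere
\]
\end{proof}

\subsection{MaxSAT}

For optimization problems, \VPB has a linear objective, which we denote by $\cost$~\cite{BGMN23}. Whenever a redundance or dominance step derives $\cC\rs\sigma$, it must also derive $\cost\rs\sigma\le\cost$. Once a solution of cost $v$ has been exhibited, the constraint $\cost\le v-1$ may be used.

Let $H_m$ be obtained from $F_m$ by replacing each clause $D\in G_m^\oplus$ by $D\lor b_D$, where $b_D$ is a blocking variable, and let $\cost=\sum_Db_D$. The formula $H_m$ is satisfiable, and all its solutions have cost at least $1$. A proof of this bound ends with $\cost\ge1$ or with $\bot$.

\begin{cor}\label{cor:maxsat}
For all large $m$, every \VPB proof that $H_m$ has cost at least $1$, with no new variables and no deletion of clauses of $H_m$, has size at least $2^{m^{1/4}}$.
\end{cor}

\begin{proof}
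We repeat the proofs of Proposition~\ref{prop:sim} and Theorem~\ref{thm:reduction}, extending each $\alpha_x$ by setting all blocking variables to $0$. The clause $D\lor b_D$ then has the same triangle as $D$. The triangle of $\cost\ge1$ is $X\times Y$, and the triangle of $\cost\le v-1$ is empty because $v\ge1$.

Given a witness $\sigma$, let $\sigma'$ be its restriction to $\Var(F_m)$, with blocking variables in its values replaced by $0$. We use the tree of rectangles for $\sigma'$. The assignments $\alpha_x\circ\sigma$ and $\alpha_x\circ\sigma'$ agree on $\Var(F_m)$. Let $W$ be the triangle of $\cost\rs\sigma\le\cost$, which is available in the subproof. For $x\notin W$, the assignment $\alpha_x\circ\sigma$ sets all blocking variables to $0$. So at a leaf $R$ of type (a) we have $R\subseteq W\cup T_{D'\rs\sigma}$ for some clause $D'\in H_m$, and at a leaf of type (b) we have $T_\theta\cap R\subseteq W$. The rest of the argument, including the proof of Theorem~\ref{thm:main}, is unchanged.
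\end{proof}

\section{Short proofs using new variables or deletion}\label{sec:upper}

Both conditions in Definition~\ref{def:minus} are needed for Theorem~\ref{thm:main}.

\begin{prop}\label{prop:upper}
The formulas $F_m$ have polynomial size refutations in
\begin{enumerate}
\item Frege systems;
\item \VPB with new variables and no deletion;
\item \VPB with its full deletion rule and no new variables;
\item DRAT with no new variables.
\end{enumerate}
Hence \VPBm simulates none of these systems.
\end{prop}

\begin{proof}
Composing the clique with the coloring gives an injection of $k$ pigeons into $k-1$ holes. So $G_m$ has polynomial size Frege refutations, by Buss's proof of the pigeonhole principle~\cite{Bus87}. Substituting the parities of the blocks gives a refutation of $G_m^\oplus\subseteq F_m$, which proves item 1.

It follows that $G_m^\oplus$ has an extended resolution refutation $\Pi$ of polynomial size, and this size does not depend on $p$. Extension clauses are blocked~\cite{Kul99}, so they can be added by RAT and by redundance. This proves item 2.

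For items 3 and 4, delete the clauses that define the variables $z_f$. Then carry out $\Pi$, using the variables $z_f$ as its extension variables. There are enough of them if $c_0$ is large. In \VPB, the deletions must be justified by redundance, for which we use the trivial order. A defining clause $D$ says that if the three inputs of $f$ have the values $\eta$, then $z_f=f(\eta)$. Take the witness $z_f\mapsto f(\eta)$. It satisfies $D$. Under $\neg D$, every other clause that contains $z_f$ is satisfied by one of the inputs of $f$, which the witness leaves alone.
\end{proof}

\section{Frege $+$ Redundancy}\label{sec:frege}

Theorem~\ref{thm:lock} does not mention linear inequalities, so it applies to other kinds of lines. Fix a Frege system, with depth measured as usual by alternations of connectives. A \emph{Frege refutation with moves} of $F$ is a Frege refutation over $\Var(F)$ in which a formula $C$ may also be added as in Definition~\ref{def:move}. The two derivations are now ordinary Frege derivations, and
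\[
\Theta=\{\xi\leftrightarrow\sigma(\xi):\xi\in\Var(F)\}.
\]
From $\Theta$ one derives $A\leftrightarrow A\rs\sigma$ for any formula $A$. So, as in Proposition~\ref{prop:sim}, this rule covers redundance, and also dominance for any order given by a formula with a proof of reflexivity.

\begin{thm}\label{thm:frege}
Let $G$ be an unsatisfiable CNF of constant width, and let $F$ be its one-sided lock. If $F$ has a Frege refutation with moves of size $S$ and depth $d$, then $G$ has a Frege refutation of size $(S+|F|)^{O(1)}$ and depth $d+O(1)$.
\end{thm}

\begin{proof}
Choose $\rho$ as in the proof of Theorem~\ref{thm:reduction}. For a formula $A$, let $A^*$ be obtained by replacing each variable $\xi$ by a DNF for the function $x\mapsto\alpha_x(\xi)$, which depends on at most three variables. For $D\in F$, the formula $D^*$ has constant size, and it is a tautology or a consequence of one clause of $G$. So it has a derivation from $G$ of constant size. Frege inferences are preserved by $A\mapsto A^*$.

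Consider a move that derives $C$ with witness $\sigma$. The decision tree for $\sigma$ has $S^{O(1)}$ leaves, all of type (a) or (b). Let $t$ be the conjunction of the literals on the path to a leaf. For type (a), the formula $t\to\neg(D\rs\sigma)^*$ is valid for some $D\in F$. For type (b), the formula $t\to\theta^*$ is valid for all $\theta\in\Theta$. In both cases the conclusion has constant size, so the implication has a short proof of constant depth. Case analysis along the tree therefore derives $\Theta^*$ from $(F\rs\sigma)^*$ in polynomial size and constant depth.

Inserting this between the two derivations of the move, we derive a contradiction from $\neg C^*$ and the earlier lines. The deduction theorem gives a derivation of $C^*$, with polynomial overhead in size and an additive constant in depth. Later steps use only the line $C^*$, so these overheads do not compound.
\end{proof}

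\begin{cor}\label{cor:frege}
\leavevmode
\begin{enumerate}
\item There are explicit CNF formulas of constant width and size $N$ such that, for each constant $d$, their depth-$d$ Frege refutations with moves have size $2^{N^{\Omega(1)}}$.
\item All unsatisfiable CNF formulas have polynomial size Frege refutations with moves if and only if Frege is polynomially bounded.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:frege}, with $p$ the least prime above $13n$. For item 1, let $G$ be the Tseitin contradiction on the $m\times m$ grid, for odd $m$. It has width $4$, and for each $d$ there is an $\epsilon>0$ such that its depth-$d$ Frege refutations have size $2^{\Omega(m^{\epsilon})}$~\cite{Has21}. For item 2, recall that Frege is polynomially bounded if and only if all unsatisfiable $3$-CNF formulas have polynomial size Frege refutations.
\end{proof}

\section{Conclusions and open problems}\label{sec:concl}

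Adding definitions of three-variable functions to a xorified formula neutralizes both redundance and dominance, provided that the proof has no new variables and keeps its input. This gives exponential lower bounds when the rules are added to cutting planes or to bounded-depth Frege. We leave the following questions.
\begin{enumerate}
\item Are there superpolynomial lower bounds for \VPB without new variables but with its full deletion rule? By Proposition~\ref{prop:upper}, our formulas do not give them.
\item Is \VPBm strictly stronger than its fragment without dominance? Our method disables the two rules together, so it does not distinguish them.
\item Do random CNF formulas of logarithmic width require large \VPBm refutations, with no lock added?
\end{enumerate}

\end{document}
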